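\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\renewcommand{\i}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Froese--Herbst theorem for three lattice particles]{Absence of embedded eigenvalues and exponential decay for three particles on a lattice}
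\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the theorem of Froese and Herbst for three interacting particles on $\Z^d$, $d\geqslant 2$. The masses, the total quasi-momentum and the finitely supported pair potentials are arbitrary, and on-site hard cores are allowed. This includes the three-particle sectors of the Hubbard and Heisenberg models at every coupling. The interior of the three-particle continuum contains no eigenvalue, with the possible exception of at most two explicit energies that do not depend on the potentials. Outside a closed countable set of thresholds, every eigenvalue has finite multiplicity and every eigenfunction decays exponentially. The first statement is false for $d=1$. In place of a Mourre estimate, we show that the break-up amplitudes of an eigenfunction solve a differential system of finite type.
\end{abstract}

\maketitle

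\section{Introduction}

Froese and Herbst \cite{FH} proved two facts about $N$-body Schr\"odinger operators in Euclidean space. Eigenfunctions at non-threshold energies decay exponentially. There is no positive eigenvalue, that is, none inside the continuum in which all $N$ particles move freely. Their argument rests on the Mourre estimate \cite{Mo,PSS}. Mandich \cite{Ma} carried it to one-body operators on $\Z^d$. He obtained sub-exponential decay in every dimension, and exponential decay and absence of embedded eigenvalues for $d=1$. For one body and $d\geqslant2$, embedded eigenvalues have been excluded by Isozaki and Morioka \cite{IM} for finitely supported potentials, in \cite{Li,LMT,AIM} for classes of exponentially or super-exponentially decreasing potentials, and recently by Ganguly and Liu \cite{GL} for short-range potentials on $\Z^2$ at non-critical energies. The two-body problem reduces to a one-body problem, see \cite{GS}.

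The original theorem, however, concerns many bodies. Three particles on a lattice are an old subject \cite{Mat}, but the rigorous work deals mostly with the location of the essential spectrum and with the discrete eigenvalues, see e.g.\ \cite{ALM,La}. Many-body Mourre theory for non-quadratic kinetic energies \cite{Ge,BS} was developed in Euclidean space, and \cite[Section 7.2]{BDN} describes how little is understood on the lattice. Embedded few-body bound states do occur in one-dimensional lattice models \cite{ZBK,HKZ}. We know of no theorem that excludes them for three particles at arbitrary coupling. We prove such a theorem in every dimension $d\geqslant 2$.

The setting is the following. A configuration is a point $n=(n_1,n_2,n_3)\in(\Z^d)^3$, and $\Delta_j$ is the non-negative discrete Laplacian in the variable $n_j$. The Hamiltonian is
\begin{equation}
H:=H_0+V_1(n_2-n_3)+V_2(n_3-n_1)+V_3(n_1-n_2),\qquad H_0:=\sum_{j=1}^3t_j(\Delta_j-2d).
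\end{equation}
Two hypotheses are in force throughout.\\
\textbf{Hypothesis 1}: The masses are finite, that is, $t_1,t_2,t_3>0$.\\
\textbf{Hypothesis 2}: Each $V_a$ is finitely supported and real-valued, except that $V_a(0)=+\infty$ is allowed. In that case wave functions vanish when the two particles coincide, and $H$ is compressed to the remaining configurations.

Let $\T:=\R/2\pi\Z$. By translation invariance, $H$ is the direct integral of operators $H(P)$ over the total quasi-momentum $P\in\T^d$. The operator $H(P)$ is given by the same expression. It acts on the space $\cH(P)$ of functions that satisfy $\psi(n_1+m,n_2+m,n_3+m)=e^{\i P\cdot m}\psi(n)$ and are square summable over configurations modulo translations. Supports are always understood modulo translations. With $\mu=1,\dots,d$ labelling coordinates, we measure the size of a configuration by
\[
\|n\|:=\max_{j,\mu}|3n_{j,\mu}-n_{1,\mu}-n_{2,\mu}-n_{3,\mu}|.
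\]
Write $\psi(n)=\int_M\hat\psi(k)e^{\i\sum_j k_j\cdot n_j}dk$, where
\[
M:=\{k\in(\T^d)^3:k_1+k_2+k_3=P\}.
\]
Then $H_0$ becomes multiplication by
\[
\cE(k):=\epsilon_1(k_1)+\epsilon_2(k_2)+\epsilon_3(k_3),\qquad \epsilon_j(k_j):=-2t_j\sum_{\mu=1}^d\cos k_{j,\mu}.
\]
The range $[E_-(P),E_+(P)]$ of $\cE$ is the \emph{three-particle continuum}. It lies in the essential spectrum of $H(P)$ and is the lattice analogue of $[0,\infty)$. Put $\bpi:=(\pi,\dots,\pi)$, and let $\cX(P)$ consist of
\begin{itemize}
\item the energy $\epsilon_a(P-\bpi)$, if the two constants $t_b,t_c$ other than $t_a$ are equal;
\item the energy $0$, if $d=2$ and $P_1+P_2\equiv\pi$ or $P_1-P_2\equiv\pi$.
\end{itemize}
This set has at most two points. It is empty when the masses are distinct and $d\geqslant 3$. The main result is:

\begin{theorem}\label{main}
Let $d\geqslant2$, $P\in\T^d$ and $E\in(E_-(P),E_+(P))\setminus\cX(P)$. Then $E$ is not an eigenvalue of $H(P)$. Moreover, if $\psi\in\cH(P)$ and $(H(P)-E)\psi$ is finitely supported, then $\psi$ is finitely supported.
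\end{theorem}

\begin{remark}
Nothing is assumed about the size or the sign of the potentials, or about eigenvalues and resonances of the two-body subsystems. Apart from $\cX(P)$, thresholds need not be removed. The second statement is the three-body form of the Rellich theorem of \cite{IM}, for square summable solutions.
\end{remark}

Outside the three-particle continuum, the essential spectrum comes from a bound pair and a free particle. For $k_a\in\T^d$, let $H_a(k_a)$ be the operator obtained from $H(P)$ by keeping only the potential $V_a$ and fixing the momentum $k_a$ of particle $a$. We call $E\notin[E_-(P),E_+(P)]$ a \emph{two-cluster threshold} if it is an eigenvalue of some $H_a(k_a)$ and there is no $\omega\in\R^d$ for which the form $\omega\cdot\nabla H_a(k_a)$ is positive definite on the eigenspace. For a simple eigenvalue, this says that the pair and the third particle have the same velocity. Let $\Theta(P)$ consist of the two-cluster thresholds, the edges $E_\pm(P)$ and the points of $\cX(P)$.

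\begin{theorem}\label{decay}
Let $d\geqslant 2$ and $P\in\T^d$. The set $\Theta(P)$ is closed and countable. If $H(P)\psi=E\psi$ with $\psi\in\cH(P)$ and $E\notin\Theta(P)$, then $e^{\delta\|n\|}\psi\in\cH(P)$ for some $\delta>0$. Every eigenvalue outside $\Theta(P)$ has finite multiplicity.
\end{theorem}

\begin{example}
Take $t_1=t_2=t_3$. With $V_a$ a multiple of $\delta_0$, the three-particle sectors of the Bose and Fermi Hubbard models are symmetry sectors of $H$. With a hard core and a nearest-neighbour potential, so is the three-magnon sector of the spin-$\frac12$ Heisenberg or XXZ model. Hence for $d\geqslant2$ and at every coupling, these models have no three-particle bound state inside the three-particle continuum, except possibly at the energies in $\cX(P)$. For equal masses, these energies are critical values of $\cE$.
\end{example}

\begin{remark}
Theorem \ref{main} is false for $d=1$. Take $t_j=1$, $P=0$, three hard cores, $V_3(\pm1)=-3/2$ and $V_1(\pm1)=8/3$. Let $\psi(n)=(1/3)^{n_2-n_1}(-1/2)^{n_3-n_2}$ for $n_1<n_2<n_3$, and $\psi(n)=0$ otherwise. Then $H(0)\psi=\frac43\psi$, while the continuum is $[-6,3]$ and $\cX(0)=\{2\}$. The theorem also fails if one mass is infinite. For $t_3=0$ and $V_3=0$ the variables separate, and an eigenvalue below one band can be added to an eigenvalue above the other.
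\end{remark}

Let us describe the proof and the earlier ideas in it. The commutator method of \cite{Ma} needs the first differences of the potential, multiplied by the position, to be bounded. Pair potentials violate this along the collision planes, and we do not use that method. For one body and a finitely supported $V$, the function $\widehat{V\psi}$ is a trigonometric polynomial that vanishes on the Fermi surface, and one divides it by the equation of that surface \cite{KV,IM}. For three bodies, $\widehat{V\psi}$ is a sum of three terms. The $a$-th term is a polynomial in the relative momentum of a pair but only an $L^2$ function of $k_a$, and only the sum vanishes on the Fermi surface. This relation generalizes the equation for collisional invariants in kinetic theory, see \cite{Spo}.

We eliminate two of the three terms by differentiation, as in Abel's method in web geometry \cite{PP}. The main point is that the remaining term, reduced modulo the equation of the Fermi surface, solves a system of finite type \cite{Sp} with only finitely many singular points in the complex torus. The geometric reason is that for $d\geqslant2$ the products of a collision leave in a continuum of directions, and most of these miss the third particle. We obtain an entire function, but it describes $\psi$ only for those $k_a$ at which the pair has the right energy to break up. The Faddeev equation \cite{Fa} then carries this information across the two-body thresholds. In the end $\psi$ decays faster than any exponential, and it is well known that on a lattice this forces a solution to vanish. Our definition of thresholds is in the spirit of G\'erard and Nier \cite{GN}.

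\begin{remark}
We do not treat four or more particles, or potentials of infinite range. We also do not know whether the points of $\cX(P)$ can be eigenvalues. They are a real obstacle to the method. For $d=2$, equal masses and $E=\epsilon_1(P-\bpi)$, the singular function $f(k_a)=\log|\cos\frac{P_1-k_{a,1}}2/\cos\frac{P_2-k_{a,2}}2|$ satisfies $f(k_1)+f(k_2)+f(k_3)=0$ on the Fermi surface.
\end{remark}

The paper is arranged as follows. Section \ref{secmom} rewrites the eigenvalue equation in momentum space, and Section \ref{secfib} collects facts about the two-body fibers. Section \ref{secin} derives the system of finite type. Theorems \ref{main} and \ref{decay} are proved in Sections \ref{secmain} and \ref{secout}. The Appendix shows that the system has finitely many singular points.

\section{The eigenvalue equation in momentum space}\label{secmom}

Fix $P$, a real number $E$, and $\psi\in\cH(P)$ such that $(H(P)-E)\psi$ is finitely supported. Put
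\[
p:=\cE-E,\qquad v_j:=\nabla\epsilon_j(k_j),\qquad\text{so that}\quad v_{j,\mu}=2t_j\sin k_{j,\mu}.
\]
Any two of $k_1,k_2,k_3$ are coordinates on $M$. If $\{a,b,c\}=\{1,2,3\}$, the gradient of $p$ in $k_a$ at fixed $k_b$ is $v_a-v_c$. We write $\T_\C:=\C/2\pi\Z$, identified with $\C\setminus\{0\}$ by the exponential, and $M_\C$ for the complexification of $M$. A function is \em{entire}\em{} if it is holomorphic on the whole of $\C^d$, $\T_\C^d$ or $M_\C$, as the case may be. The ring of trigonometric polynomials on $M$ is denoted by $\cA$.

We describe the objects attached to the index $a=1$. Those attached to $2$ and $3$ are obtained by cyclic permutation, and every statement has its two cyclic analogues. A \emph{fiber} is a set on which $k_1$ is constant. With $K:=P-k_1$ and $z_\mu:=e^{-\i k_{2,\mu}}$,
\begin{equation}\label{pfib}
p=\gamma-\sum_{\mu=1}^d(\alpha_\mu z_\mu+\beta_\mu z_\mu^{-1}),
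\end{equation}
where
\[
\gamma:=\epsilon_1(k_1)-E,\qquad\alpha_\mu:=t_2+t_3e^{\i K_\mu},\qquad\beta_\mu:=t_2+t_3e^{-\i K_\mu}.
\]
For real $k_1$ we have $\beta_\mu=\bar\alpha_\mu$. Put $\tau_\mu:=|\alpha_\mu|$ and $T:=\sum_\mu\tau_\mu$. The range of $p$ on the real fiber is $[\gamma-2T,\gamma+2T]$. Thus $p$ changes sign on the fibers over the first of the open sets
\[
I_1:=\{k_1\in\T^d:|\gamma|<2T\},\qquad O_1:=\{k_1\in\T^d:|\gamma|>2T\},
\]
and has no zero on the fibers over the second.

We identify a function on a fiber with the sequence of its coefficients in the basis $z^x$, $x\in\Z^d$. Here $x$ is the relative position $n_2-n_3$. Let $\cP_r$ be the space of Laurent polynomials in $z$ whose exponents satisfy $|x|_1:=\sum_\mu|x_\mu|\leqslant r$. To treat hard cores together with finite potentials, set
\[
(\chi(x),U(x)):=\begin{cases}(1,V_1(x))&\text{if }V_1(x)<\infty,\\(0,1)&\text{otherwise,}\end{cases}
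\qquad h_1(k_1):=\chi p+U,
\]
where $\chi$ and $U$ multiply the coefficient sequence. Then $h_1(k_1)\phi=0$ means that $\phi$ vanishes on the hard core and $H_1(k_1)\phi=E\phi$.

Let $S_1:=\{n:|n_2-n_3|_1\leqslant R\}$. We take $R\geqslant1$ so large that the potentials are supported in $\{|x|_1\leqslant R\}$ and $(H(P)-E)\psi$ is supported in $S_1$. Extend $\psi$ by zero to the hard cores. Then $(H_0-E)\psi$ is supported in $S_1\cup S_2\cup S_3$. Let $F_1,F_2,F_3$ be the Fourier transforms of its restrictions to $S_1$, $S_2\setminus S_1$ and $S_3\setminus(S_1\cup S_2)$. Each $F_a$ is a $\cP_R$-valued $L^2$ function of $k_a$, and
\begin{equation}\label{free}
p\,\hat\psi=F_1+F_2+F_3.
\end{equation}
The sets $S_a\cap S_b$, $a\neq b$, are finite. Hence the equation for $\psi$ gives
\begin{equation}\label{wall}
\chi F_1+U\hat\psi=e_1,
\end{equation}
where $e_1$ is a $\cP_R$-valued trigonometric polynomial in $k_1$. We will use \eqref{wall} in the following form. If $Q$ is a $\cP_R$-valued function of $k_1$, then
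\begin{equation}\label{split}
\hat\psi=\phi+w\ \text{ and }\ p\phi=F_1-Q\quad\Longrightarrow\quad h_1\phi=e_1-\chi Q-Uw.
\end{equation}

Whenever $p$ has no zero for real $k_2$, define the finite matrix
\[
D_1(k_1):=\chi+Up^{-1}:\cP_R\to\cP_R.
\]
It depends holomorphically on $k_1$. The map $f\mapsto f/p$ identifies its kernel with the $L^2$ kernel of $h_1(k_1)$.

\begin{lemma}\label{faddeev}
The function $D_1F_1$ agrees almost everywhere on $O_1$ with a real analytic function.
\end{lemma}

\begin{proof}
By \eqref{free} and \eqref{wall}, $D_1F_1=e_1-U\big((F_2+F_3)/p\big)$. The coefficients of $F_2/p$ are integrals over $k_2$. At fixed $k_2$, the function $F_2$ is a trigonometric polynomial in $k_1$ whose coefficients are in $L^2(dk_2)$, and $p\neq0$. So these integrals are analytic in $k_1$. For $F_3/p$ we use $k_3$ as the integration variable.
\end{proof}

\section{The two-body fibers}\label{secfib}

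In Sections \ref{secfib} to \ref{secmain}, $d$ and $E$ are as in Theorem \ref{main}. We call $k_1\in\T_\C^d$ \emph{non-degenerate} if $\alpha_\mu\beta_\mu\neq0$ for at least one $\mu$. All but finitely many points are non-degenerate, and so are all points of $I_1$.

\begin{lemma}\label{algebra}
Let $k_1$ be non-degenerate, and let $g$ be a Laurent polynomial in $z$.
\begin{enumerate}
\item[(i)] If $pg\in\cP_r$, then $g\in\cP_{r-1}$. If $h_1g=0$, then $g=0$.
\item[(ii)] If $\alpha_\mu\beta_\mu\neq0$ and $p$ is reducible as a Laurent polynomial in $z$, then
\[
p+\alpha_\mu z_\mu+\beta_\mu z_\mu^{-1}=m+\alpha_\mu\beta_\mu/m,
\]
where $m$ is a non-zero multiple of a monomial in the other variables.
\item[(iii)] If $k_1\in I_1$ and $g$ vanishes at all but finitely many of the regular real zeros of $p$ in the fiber, then $p$ divides $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\mu$ with $\alpha_\mu\beta_\mu\neq0$.

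(i) Let $g\neq0$. Among the exponents of $g$ with largest $|x|_1$, take one with largest $|x_\mu|$. Let $x'$ be obtained from it by increasing $|x_\mu|$ by one. Then $x$ is the only exponent of $g$ at distance at most one from $x'$, and $x'\neq0$. So the coefficients of $pg$ and of $h_1g$ at $x'$ are non-zero.

(ii) The polynomial $z_\mu p$ is quadratic in $z_\mu$, and its leading and constant coefficients are non-zero constants. If it factors, it has two roots in the ring of Laurent polynomials in the other variables. Their product is $\beta_\mu/\alpha_\mu$, so they are units of that ring.

(iii) Since $|\gamma|<2T$, there is a non-empty open set of real values of the other momenta for which $p$ has two simple roots $z_\mu$ on the unit circle. Division of $g$ by $p$ leaves a remainder $A+Bz_\mu$, where $A$ and $B$ are Laurent polynomials in the other variables. They vanish on a non-empty open set of real momenta, hence identically.
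\end{proof}

The polynomial \eqref{pfib} vanishes identically on a complex fiber only if $t_2=t_3$, $K=\bpi$ and $\gamma=0$. This is excluded by $E\notin\cX(P)$. So multiplication by $p$ is injective from $\cP_{r-1}$ to $\cP_r$ for every $k_1\in\T_\C^d$, and its maximal minors have no common zero. By the Nullstellensatz, it has a left inverse $\Lambda_r(k_1):\cP_r\to\cP_{r-1}$ whose entries are trigonometric polynomials in $k_1$. Define
\begin{equation}\label{normal}
G_1:=\Lambda_RF_1,\qquad Q_1:=F_1-pG_1,\qquad\text{so that}\quad\Lambda_RQ_1=0.
\end{equation}
These are $L^2$ functions of $k_1$ with values in $\cP_{R-1}$ and $\cP_R$. We call $Q_1,Q_2,Q_3$ the \emph{break-up amplitudes}. By \eqref{free},
\begin{equation}\label{decomp}
\hat\psi=\frac{Q_1+Q_2+Q_3}{p}+G_1+G_2+G_3.
\end{equation}
Note that $UG_2$ and $UG_3$ are trigonometric polynomials. Indeed, they are the Fourier transforms of functions supported in $S_1\cap S_2$ and $S_1\cap S_3$.

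\begin{lemma}\label{critical}
In any dimension, the equations $v_1=v_2=v_3$ have finitely many solutions in $M_\C$.
\end{lemma}

\begin{proof}
The coordinates decouple, so we may take $d=1$. An infinite algebraic set is not compact. Along a divergent sequence of solutions, the common value $v$ of the $v_j$ tends to infinity, and $|\im k_j|=\log|v|+O(1)$ for $j=1,2,3$. This contradicts $\im(k_1+k_2+k_3)=0$.
\end{proof}

We call $k^0\in\T^d$ a \emph{fold point} if $|\gamma|=2T$ and all $\tau_\mu$ are positive at $k_1=k^0$, and if $v_1\neq v_3$ at the unique real zero $k^*$ of $p$ in the fiber over $k^0$. The point $k^*$ is an extremum of $p$ on the fiber, so $v_2=v_3$ there. The extreme value $\gamma\mp2T$ is analytic near $k^0$, with gradient $v_1-v_3\neq0$. Thus near a fold point, $\{|\gamma|=2T\}$ is an analytic hypersurface with $I_1$ on one side and $O_1$ on the other. Let $N_1$ be the set of points of $\{|\gamma|=2T\}$ that are not fold points.

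\begin{lemma}\label{folds}
The set $I_1$ is not empty, and $N_1$ is a closed semialgebraic set of dimension at most $d-2$. Every connected component of $O_1$ has a fold point on its boundary.
\end{lemma}

\begin{proof}
The closed sets $\{\gamma\geqslant2T\}$ and $\{\gamma\leqslant-2T\}$ are disjoint, because $p$ vanishes identically on no fiber. If $I_1$ were empty, one of them would be all of $\T^d$. Then $p$ would not change sign on $M$, contrary to $E_-(P)<E<E_+(P)$.

By Lemma \ref{critical}, all but finitely many points of $N_1$ have $\tau_\mu=0$ for some $\mu$. This requires $t_2=t_3$ and $K_\mu=\pi$. On that hyperplane, $\gamma\mp2T$ is a constant plus the sum over $\nu\neq\mu$ of the functions
\[
-2t_1\cos(P_\nu-K_\nu)\mp4t_2|\cos(K_\nu/2)|.
\]
Each of these takes any value finitely often. So $\dim N_1\leqslant d-2$, and $\T^d\setminus N_1$ is connected. A component of $O_1$ whose boundary lies in $N_1$ would be open and closed in $\T^d\setminus N_1$. This is impossible since $I_1\neq\emptyset$.
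\end{proof}

The next lemma says that a bound pair and a free particle cannot form a flat band at the energy $E$.

\begin{lemma}\label{flat}
The function $\det D_1$ does not vanish identically on any component of $O_1$.
\end{lemma}

\begin{proof}
Suppose that it vanishes on a component. Take a fold point $k^0$ on the boundary, with $k^*$ as above. Let $\omega=\pm(v_1-v_3)(k^*)$, with the sign for which $\omega$ points into $I_1$. Let $p_\zeta$ be $p$ at $k_1=k^0+\zeta\omega$, as a function of real $k_2$. It is real for real $\zeta$, and $\partial_\zeta p_\zeta\neq0$ at $\zeta=0$, $k_2=k_2^*$. Hence there are a neighborhood $\cU$ of $k_2^*$, a fixed sign and constants $c,C>0$ such that, for small $\zeta$ with $\im\zeta>0$,
\begin{equation}\label{signs}
\pm\im p_\zeta\geqslant c\im\zeta\ \text{ on }\cU,\qquad |p_\zeta|\geqslant c\ \text{ and }\ |\im p_\zeta|\leqslant C\im\zeta\ \text{ off }\cU.
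\end{equation}
So $\det D_1(k^0+\zeta\omega)$ is holomorphic in a small upper half-disc and near the negative part of its diameter. It vanishes on the latter, hence in the half-disc.

Take a unit vector $f_\zeta$ in the kernel, and put $\phi_\zeta:=f_\zeta/p_\zeta$. Since $h_1\phi_\zeta=0$, the number $\langle\phi_\zeta,p_\zeta\phi_\zeta\rangle$ is real. With \eqref{signs}, this gives
\[
\int_{\cU}|\phi_\zeta|^2\leqslant C'\int_{\T^d\setminus\cU}|\phi_\zeta|^2\leqslant C''.
\]
Now let $\zeta$ tend to a small positive number. Along a subsequence, $f_\zeta\to f\neq0$ and $\phi_\zeta$ converges weakly to some $\phi\in L^2$. At the limiting point $k_1\in I_1$, we have $p\phi=f$ and $h_1\phi=0$. Since $f/p\in L^2$, the polynomial $f$ vanishes at the regular real zeros of $p$. By Lemma \ref{algebra}(iii), $\phi$ is a Laurent polynomial. By Lemma \ref{algebra}(i), $\phi=0$, a contradiction.
\end{proof}

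\section{The break-up amplitudes: a system of finite type}\label{secin}

This section proves the following statement.

\begin{proposition}\label{inside}
On every connected open subset of the lift of $I_a$ to $\R^d$, the amplitude $Q_a$ agrees almost everywhere with an entire function on $\C^d$.
\end{proposition}

We need two lemmas. The first is proved in the Appendix.

\begin{lemma}\label{good}
All but finitely many $k_1\in\T_\C^d$ have the following property. The point $k_1$ is non-degenerate, and there is no irreducible component of the zero set of $p$ in the complex fiber on which $v_1-v_2$ or $v_1-v_3$ stays in a fixed complex line through the origin.
\end{lemma}

The second is a standard fact about systems of finite type, whose proof we recall.

\begin{lemma}\label{finitetype}
Let $d\geqslant2$, and let $\Omega\subset\C^d$ be the complement of a closed discrete set. Consider finitely many linear differential operators with entire matrix coefficients, acting on $\C^\ell$-valued functions. Suppose that for all $k\in\Omega$ and $y\in\C^d\setminus\{0\}$, their principal symbols at $(k,y)$ have no common null vector other than $0$. If $Q\in L^2_{\mathrm{loc}}$ is annihilated by these operators on a connected open subset of $\R^d$, then it agrees there almost everywhere with an entire function.
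\end{lemma}

\begin{proof}
Fix $k^0\in\Omega$. The rows of the symbols at $k^0$ generate a graded submodule of $\C[y]^\ell$, and the quotient is supported at $y=0$. By the Nullstellensatz, the quotient vanishes in some degree $m$ larger than the orders of the operators. Differentiate the equations up to order $m$. The resulting equations can be solved for all derivatives of $Q$ of order $m$ at $k^0$, and therefore in a ball around $k^0$. So the vector $J$ of derivatives of order less than $m$ satisfies
\[
\partial_\mu J=A_\mu J,\qquad\mu=1,\dots,d,
\]
with matrices $A_\mu$ that are holomorphic in the ball.

A distribution solution of this system is smooth. It is recovered from its value at one point by solving linear ordinary differential equations along segments, so it is real analytic. For the same reason, every holomorphic germ of a solution extends to the ball. Hence a germ of $Q$ continues along every path in $\Omega$. As $\Omega$ is simply connected, the continuation is single-valued, and Hartogs' theorem removes the isolated singularities. Finally, a connected open subset of $\R^d$ remains connected when a closed discrete set is removed.
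\end{proof}

\begin{proof}[Proof of Proposition \ref{inside}]
We take $a=1$. Let
\[
\Sigma:=\{k\in M:\ p(k)=0\text{ and }v_1,v_2,v_3\text{ are pairwise distinct}\}.
\]
This is a smooth hypersurface. Each map $k\mapsto k_a$ is a submersion on it, with image in $I_a$. Let $\cM_a$ be the space of finite sums $\sum c(k)f(k_a)$, where $c\in\cA$ and $f$ is a distribution on $\T^d$. Elements of $\cM_a$ can be restricted to $\Sigma$, and restriction commutes with vector fields tangent to $\Sigma$.

\medskip
\noindent\textbf{Part 1. The relation on the Fermi surface.} We claim that
\begin{equation}\label{shell}
Q_1+Q_2+Q_3=0\quad\text{on }\Sigma.
\end{equation}
Near a point of $\Sigma$, take coordinates $(\theta,s)$ with $s=p$. For $f\in L^2$, the map $s\mapsto f(k_a(\theta,s))$ is continuous with values in $L^2(d\theta)$. This is clear for continuous $f$, and it extends to $L^2$ because the pull-backs by these submersions are uniformly bounded. So the norm $\rho(s)$ of $Q_1+Q_2+Q_3$ in $L^2(d\theta)$ is continuous. By \eqref{decomp}, $\int s^{-2}\rho(s)^2ds<\infty$. Hence $\rho(0)=0$.

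\medskip
\noindent\textbf{Part 2. Elimination of $Q_2$ and $Q_3$.} For $\mu\neq\nu$, define the vector fields
\begin{align*}
Z_2^{\mu\nu}&:=(v_1-v_3)_\nu\,\partial_{k_{1,\mu}}-(v_1-v_3)_\mu\,\partial_{k_{1,\nu}}\quad\text{at fixed }k_2,\\
Z_3^{\mu\nu}&:=(v_1-v_2)_\nu\,\partial_{k_{1,\mu}}-(v_1-v_2)_\mu\,\partial_{k_{1,\nu}}\quad\text{at fixed }k_3.
\end{align*}
They preserve $\cA$ and each $\cM_a$. The field $Z=Z_b^{\mu\nu}$ annihilates $p$ and all functions of $k_b$.

Let $\sum_{i=1}^\ell c_if_i(k_b)\in\cM_b$, and put $c:=(c_1,\dots,c_\ell)\in\cA^\ell$. Since $\cA$ is Noetherian, the submodule generated by $c,Zc,Z^2c,\dots$ is finitely generated. So $Z^mc=\sum_{j<m}a_jZ^jc$ for some $m\geqslant1$ and $a_j\in\cA$. The monic operator $Z^m-\sum_{j<m} a_jZ^j$ then annihilates the given element of $\cM_b$.

Choose one field $Z_2$ and one field $Z_3$ from the two lists. Take a monic operator $L_3$ in $Z_3$ with $L_3Q_3=0$. Since $L_3Q_2\in\cM_2$, there is a monic operator $L_2$ in $Z_2$ with $L_2L_3Q_2=0$. Put $L:=L_2L_3$. By \eqref{shell},
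\begin{equation}\label{LQ}
LQ_1=0\quad\text{on }\Sigma.
\end{equation}

We regard $L$ as a differential operator in $k_1$ from $\cP_R$-valued functions to $\cP_r$-valued functions, with $r$ large. Its coefficients are trigonometric polynomials. In this picture, derivatives in $k_2$ and multiplications by elements of $\cA$ have order zero. So the principal symbol of $L$ at $(k_1,y)$ is multiplication by $\lambda_2^{m_2}\lambda_3^{m_3}$. Here $m_b$ is the order of $L_b$, and
\begin{equation}\label{lambda}
\lambda_2=(v_1-v_3)_\nu y_\mu-(v_1-v_3)_\mu y_\nu,\qquad\lambda_3=(v_1-v_2)_{\nu'}y_{\mu'}-(v_1-v_2)_{\mu'}y_{\nu'},
\end{equation}
where $(\mu,\nu)$ and $(\mu',\nu')$ are the indices of $Z_2$ and $Z_3$.

\medskip
\noindent\textbf{Part 3. The system.} We claim that for every choice of $Z_2$ and $Z_3$,
\begin{equation}\label{system}
\Lambda_RQ_1=0,\qquad(1-p\Lambda_r)LQ_1=0\qquad\text{on }I_1.
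\end{equation}
The first equation is part of \eqref{normal}. The $\cP_r$-valued distribution $\Xi:=(1-p\Lambda_r)LQ_1$ satisfies $\Lambda_r\Xi=0$, and it vanishes on $\Sigma$ by \eqref{LQ}.

Fix $k^0\in I_1$. The equations $v_1=v_2$ and $v_1=v_3$ have finitely many solutions in the fiber over $k^0$. So $\Sigma$ contains all but finitely many of the regular real zeros of $p$ in that fiber. By Lemma \ref{algebra}(iii) and (i), an element of $\cP_r$ vanishing at these points lies in $p\cP_{r-1}$. Hence there are points $k^{(1)},\dots,k^{(\ell)}\in\Sigma$ over $k^0$ such that the linear map
\[
\cP_r\ni q\longmapsto\big(\Lambda_rq,\ q(k^{(1)}),\dots,q(k^{(\ell)})\big)
\]
is injective. Extend these points to analytic local sections of $\Sigma$ over a neighborhood of $k^0$. The map then has a left inverse that is analytic in $k_1$. On $\Sigma$, the distribution $\Xi$ depends smoothly on the variables along the fibers, so it vanishes along each section. Therefore $\Xi=0$ near $k^0$.

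\medskip
\noindent\textbf{Part 4. The symbol.} Let $k_1$ have the property in Lemma \ref{good}, and let $y\in\C^d\setminus\{0\}$. Suppose that $q\in\cP_R$ is a common null vector of the principal symbols of \eqref{system}. Then $\Lambda_Rq=0$, and $p$ divides $\lambda_2^{m_2}\lambda_3^{m_3}q$ for every choice of indices in \eqref{lambda}.

Consider a prime factor of $p$ in the ring of Laurent polynomials in $z$. On its zero set, neither $v_1-v_3$ nor $v_1-v_2$ stays in $\C y$. So for some choice of indices, this factor divides neither $\lambda_2$ nor $\lambda_3$. It follows that $p$ divides $q$. By Lemma \ref{algebra}(i), $q\in p\cP_{R-1}$, and so $q=p\Lambda_Rq=0$. Lemma \ref{finitetype} now applies to the system \eqref{system}, lifted to $\C^d$.
\end{proof}

\section{Crossing the two-body thresholds: Proof of Theorem \ref{main}}\label{secmain}

Proposition \ref{inside} says nothing about $O_a$, and the entire functions it provides need not be periodic. We settle both points here. The Fermi surface has no points over $O_a$, so this is where the equation \eqref{wall} is needed.

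\begin{proposition}\label{global}
Each $Q_a$ agrees almost everywhere on $\T^d$ with an entire function on $\T_\C^d$.
\end{proposition}

\begin{proof}
We take $a=1$. Let $k^0$ be a fold point and $k^*$ the real zero of $p$ over it. Let $\tilde Q$ be the entire function that agrees with $Q_1$ on the $I_1$ side of a small ball around $k^0$. Note that $\Lambda_R\tilde Q=0$. In Parts 1 and 2 we show that $Q_1=\tilde Q$ on the $O_1$ side as well.

\medskip
\noindent\textbf{Part 1.} Put $w:=(\tilde Q+Q_2+Q_3)/p$. We claim that each coefficient $\int wz^{-x}dk_2$ is analytic in $k_1$ near $k^0$.

At $k^*$ we have $v_1\neq v_2=v_3$. Hence $k_2^*\in I_2$ and $k_3^*\in I_3$, so $Q_2$ and $Q_3$ are analytic near $k^*$. Near $k^*$, the set $\{p=0\}$ is a smooth hypersurface of dimension $2d-1$. The sets $\{v_a=v_b\}$ have dimension at most $d<2d-1$, so $\Sigma$ is dense in this hypersurface. By \eqref{shell}, the numerator of $w$ vanishes on it. Thus $w$ is analytic near $k^*$.

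Let $B$ be a small cube centered at $k_2^*$, and let $B'$ be the cube centered at $k_3^*$ with twice the side length. For $k_1$ close to $k^0$, the condition $k_2\in B$ implies $k_3\in B'$. Omitting the factor $z^{-x}dk_2$, we write
\[
\int w=\int_{k_2\in B}w+\int_{k_2\notin B}\frac{\tilde Q+Q_2}{p}+\int_{k_3\notin B'}\frac{Q_3}{p}+\int_{k_3\in B',\ k_2\notin B}\frac{Q_3}{p}.
\]
The first and the last terms are integrals of analytic functions over finite unions of boxes whose faces depend affinely on $k_1$. In the second and third terms $p$ stays away from zero, and we argue as in Lemma \ref{faddeev}, with $k_2$ and $k_3$ respectively as integration variables. All four terms are therefore analytic.

\medskip
\noindent\textbf{Part 2.} By \eqref{decomp}, $\hat\psi=\phi+w+G_2+G_3$, where $\phi:=(F_1-\tilde Q)/p$. In particular, $\phi$ is in $L^2$ on almost every fiber near $k^0$. By \eqref{split},
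\[
h_1\phi=b,\qquad b:=e_1-\chi\tilde Q-U(w+G_2+G_3).
\]
By Part 1, $b$ is an analytic $\cP_R$-valued function near $k^0$. By Lemma \ref{algebra}(i), the map $h_1:\cP_{R-1}\to\cP_R$ has an analytic left inverse $\Gamma$ near $k^0$.

On the $I_1$ side, $\phi=G_1$ takes values in $\cP_{R-1}$, so $b=h_1\Gamma b$ there. By analyticity, this identity holds on a full neighborhood of $k^0$. Hence $h_1(\phi-\Gamma b)=0$. By Lemma \ref{flat}, $h_1$ is injective on $L^2$ for almost every $k_1\in O_1$. So $\phi=\Gamma b$ takes values in $\cP_{R-1}$ on the $O_1$ side too, and
\[
Q_1-\tilde Q=p(\phi-G_1)\in p\cP_{R-1}.
\]
Since $\Lambda_R(Q_1-\tilde Q)=0$, we conclude that $Q_1=\tilde Q$ almost everywhere near $k^0$.

\medskip
\noindent\textbf{Part 3.} Near every point of $\T^d\setminus N_1$, the function $Q_1$ agrees almost everywhere with a quotient of real analytic functions. On $I_1$ this is Proposition \ref{inside}, at fold points it is Part 2, and on $O_1$ it follows from Lemmas \ref{faddeev} and \ref{flat}. By Lemma \ref{folds}, the lift of $\T^d\setminus N_1$ to $\R^d$ is connected, and $I_1\neq\emptyset$. So $Q_1$ agrees with an entire function on a non-empty open subset of this lift. By the identity theorem, they agree almost everywhere on $\R^d$. The entire function is then periodic.
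\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Part 1. The function $\hat\psi$ is entire.} For generic $k_1$, the numbers $\gamma,\alpha_\mu,\beta_\mu$ are all non-zero, and Lemma \ref{algebra}(ii) shows that $p$ is irreducible on the fiber. So in any factorization of $p$ in $\cA$, one factor is a monomial in $z$ times a function of $k_1$. That function has no zeros, because $p$ vanishes identically on no fiber. Hence $p$ is irreducible in $\cA$.

The regular part of $\{p=0\}\subset M_\C$ is therefore connected. It contains the non-empty set $\Sigma$ as a totally real submanifold of maximal dimension. By \eqref{shell} and Proposition \ref{global}, the entire function $Q_1+Q_2+Q_3$ vanishes on $\{p=0\}$. So
\[
\hat\psi=\Phi+G_1+G_2+G_3,\qquad\text{with }\Phi:=(Q_1+Q_2+Q_3)/p\ \text{ entire on }M_\C.
\]
By \eqref{split},
\[
h_1G_1=e_1-\chi Q_1-U(\Phi+G_2+G_3),
\]
and the right side is entire in $k_1$. The non-degenerate points form a connected set. Over it, $h_1$ maps $\cP_{R-1}$ isomorphically onto a holomorphic subbundle of the trivial bundle with fiber $\cP_R$. The right side lies in this subbundle at almost every real point, hence at every point. So $G_1$ extends holomorphically to the complement of a finite set, and by Hartogs' theorem to $\T_\C^d$. The same holds for $G_2$ and $G_3$. Thus $\hat\psi$ is entire, and
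\begin{equation}\label{super}
m(r):=\sup_{\|n\|\geqslant r}|\psi(n)|=O(e^{-\kappa r})\quad\text{for every }\kappa>0.
\end{equation}

\medskip
\noindent\textbf{Part 2. Unique continuation.} Suppose that $(H(P)-E)\psi$ vanishes for $\|n\|>r_0$. Let $\|n\|\geqslant r_0$ and $\psi(n)\neq0$. Choose $j$, $\mu$ and a sign such that the linear form
\[
l(n):=\pm(3n_{j,\mu}-n_{1,\mu}-n_{2,\mu}-n_{3,\mu})
\]
equals $\|n\|$ at this configuration. Then particle $j$ is outermost in the direction $\pm\mu$. Let $n'$ be obtained by moving it one step further in that direction. The configuration $n'$ meets no hard core, and $l(n')=\|n\|+2$. Every neighbor of $n'$ other than $n$ has $l\geqslant\|n\|+1$. So the equation at $n'$ gives
\[
t_j|\psi(n)|\leqslant C\,m(\|n\|+1),
\]
with $C$ independent of $n$. Hence $m(r)\leqslant C'm(r+1)$ for all $r\geqslant r_0$. Iterating and using \eqref{super}, we get $m(r_0)=0$. So $\psi$ is finitely supported. If $H(P)\psi=E\psi$, we may take $r_0=0$, and then $\psi=0$.
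\end{proof}

\section{Outside the continuum: Proof of Theorem \ref{decay}}\label{secout}

By Theorem \ref{main}, it remains to consider $E\notin[E_-(P),E_+(P)]$. Then $p$ has no real zero and $O_a=\T^d$. If $E$ is an eigenvalue of $H_a(k_a)$, it is isolated, and the eigenspace is $\{f/p:f\in\ker D_a(k_a)\}$.

\begin{proof}[Proof of Theorem \ref{decay}]
\textbf{Part 1. The thresholds.} Let $J$ be a compact interval disjoint from the continuum. Consider the set of pairs $(k_a,E)\in\T^d\times J$ that occur in the definition of a two-cluster threshold. It is described by the matrix $D_a$ and the forms $\langle f/p,\partial_\mu H_a\,f/p\rangle$ on $\cP_R$, which are analytic in $(k_a,E)$, with quantifiers over unit spheres. So it is subanalytic \cite{BM}, and its projection to $J$ is a finite union of points and intervals.

Suppose that the projection contains an interval. Then, over a smaller interval, the set contains an analytic curve $E\mapsto k_a(E)$ along which $D_a$ has constant rank. The eigenspace has an analytic basis along this curve. Differentiating $(H_a(k_a(E))-E)\phi(E)=0$ shows that the form $k_a'(E)\cdot\nabla H_a$ is the identity on the eigenspace. This contradicts the definition of a threshold. So $J$ contains finitely many thresholds. Since $\Theta(P)$ contains $E_\pm(P)$, it is closed and countable.

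\medskip
\noindent\textbf{Part 2. Exponential decay.} Let $H(P)\psi=E\psi$ with $E\notin\Theta(P)$. We show that $F_a$ is analytic near any given $k^0\in\T^d$. If $\det D_a(k^0)\neq0$, this follows from Lemma \ref{faddeev}. Otherwise, choose $\omega\in\R^d$ such that $\omega\cdot\nabla H_a(k^0)$ is positive definite on the eigenspace.

Suppose that $\det D_a(k+\zeta\omega)=0$, with $k$ real and $\zeta\in\C$. Let $\phi$ be a unit vector with $H_a(k+\zeta\omega)\phi=E\phi$. As $(k,\zeta)\to(k^0,0)$, the distance from $\phi$ to the eigenspace of $H_a(k^0)$ tends to zero, and
\[
0=\im\langle\phi,H_a(k+\zeta\omega)\phi\rangle=\im\zeta\,\big(\langle\phi,\omega\cdot\nabla H_a(k^0)\phi\rangle+o(1)\big).
\]
So near $(k^0,0)$, every such $\zeta$ is real.

Take linear coordinates $(k',\zeta)$ centered at $k^0$, with $\zeta$ along $\omega$. By the Weierstrass preparation theorem, $\det D_a$ is a unit times a polynomial $\varpi(k',\zeta)$ in $\zeta$, all of whose roots are real when $k'$ is real. By Lemma \ref{faddeev} and Cramer's rule, each entry of $F_a$ has the form $g/\varpi$ with $g$ analytic. For almost every real $k'$, this quotient is square integrable in $\zeta$, so it has no pole. Hence the remainder in the Weierstrass division of $g$ by $\varpi$ vanishes for almost every real $k'$, and therefore identically. So $F_a$ is analytic near $k^0$. By \eqref{free}, $\hat\psi$ is real analytic on $M$, and $\psi$ decays exponentially.

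\medskip
\noindent\textbf{Part 3. Finite multiplicity.} By Part 2, multiplication by $\|n\|$ is defined on the whole eigenspace. By the closed graph theorem, it is bounded there. So the unit ball of the eigenspace is compact.
\end{proof}

\section{Appendix: Proof of Lemma \ref{good}}

We discard the finitely many degenerate points. By the symmetry between particles $2$ and $3$, it suffices to treat $v_1-v_2$. Suppose that $v_1-v_2\in\C y$, with $y\neq0$, on an irreducible component $\mathcal{C}$ of the zero set of $p$ in the fiber over $k_1$.

The map $k_2\mapsto v_2$ is finite-to-one, so $\dim\mathcal{C}\leqslant1$. Since $\dim\mathcal{C}=d-1$, this is impossible for $d\geqslant3$. Let $d=2$. Then
\[
\lambda:=y_1(v_{1,2}-v_{2,2})-y_2(v_{1,1}-v_{2,1})
\]
is a non-zero element of $\cP_1$ that vanishes on $\mathcal{C}$. After exchanging the two coordinates if necessary, we may assume that $\alpha_2\beta_2\neq0$. By Lemma \ref{algebra}(ii), one of the following three cases occurs. We show that each occurs for finitely many $k_1$.

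\medskip
\noindent\textbf{Case 1: $p$ is irreducible on the fiber.} Then $p$ divides $\lambda$, and by Lemma \ref{algebra}(i) the quotient is a non-zero constant. In $\lambda$, the coefficients of $z_\mu$ and $z_\mu^{-1}$ are opposite. Hence
\[
\alpha_\mu+\beta_\mu=2(t_2+t_3\cos K_\mu)=0,\qquad\mu=1,2.
\]
This leaves finitely many $k_1$.

\medskip
\noindent\textbf{Case 2: the monomial $m$ of Lemma \ref{algebra}(ii) is not constant.} Then $\gamma=0$ and $\alpha_1\beta_1=\alpha_2\beta_2$. The second equation says that $\cos K_1=\cos K_2$, so $K_2=\pm K_1$. The first becomes
\[
-2t_1\big(\cos(P_1-K_1)+\cos(\pm P_2-K_1)\big)=E.
\]
It has infinitely many solutions only if $E=0$ and $e^{\i P_1}+e^{\pm\i P_2}=0$. This is excluded by $E\notin\cX(P)$.

\medskip
\noindent\textbf{Case 3: $m$ is constant.} Then $\alpha_1=\beta_1=0$, which means $t_2=t_3$ and $K_1=\pi$. On $\mathcal{C}$, the variable $z_2$ is constant and $z_1$ is free. Since $\lambda$ vanishes on $\mathcal{C}$, we get $y_2=0$ and $v_{1,2}=v_{2,2}$. Therefore the second coordinates $q_j:=k_{j,2}$ satisfy
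\begin{gather*}
q_1+q_2+q_3=P_2,\qquad t_1\sin q_1=t_2\sin q_2,\\
-2\sum_{j=1}^3t_j\cos q_j=E+2t_1\cos(P_1-\pi).
\end{gather*}
Suppose that this system has infinitely many solutions. Then the solution set contains an irreducible algebraic curve. Differentiating the first and third equations along it, and using the second, gives
\[
(t_3\sin q_3-t_1\sin q_1)\,dq_3=0.
\]
By Lemma \ref{critical}, the first factor does not vanish identically, so $q_3$ is constant on the curve. Then $t_1\sin q_1=t_2\sin(P_2-q_3-q_1)$ holds identically in $q_1$. This forces $t_1=t_2$ and $P_2-q_3=\pi$. All three masses are now equal, and $\cos q_1+\cos q_2=0$. The third equation gives $E=\epsilon_1(P-\bpi)$, which is excluded by $E\notin\cX(P)$. \qed

\begin{thebibliography}{BDN}

\bibitem[ALM]{ALM} S. Albeverio, S. N. Lakaev and Z. I. Muminov, \emph{Schr\"odinger operators on lattices. The Efimov effect and discrete spectrum asymptotics}, Ann. Henri Poincar\'e \textbf{5} (2004), 743--772.

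\bibitem[AIM]{AIM} K. Ando, H. Isozaki and H. Morioka, \emph{A remark on the absence of eigenvalues in continuous spectra for discrete Schr\"odinger operators on periodic lattices}, arXiv:2411.03577.

\bibitem[BDN]{BDN} S. Bachmann, W. Dybalski and P. Naaijkens, \emph{Lieb--Robinson bounds, Arveson spectrum and Haag--Ruelle scattering theory for gapped quantum spin systems}, Ann. Henri Poincar\'e \textbf{17} (2016), 1737--1791.

\bibitem[BM]{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem[BS]{BS} M. Breeling and A. Soffer, \emph{Three-body dispersive scattering}, arXiv:1901.09438.

\bibitem[Fa]{Fa} L. D. Faddeev, \emph{Mathematical aspects of the three-body problem in the quantum scattering theory}, Israel Program for Scientific Translations, 1965.

\bibitem[FH]{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. \textbf{87} (1982), 429--447.

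\bibitem[GL]{GL} S. Ganguly and W. Liu, \emph{Sharp decay thresholds for eigenvalues of discrete Schr\"odinger operators on $\Z^2$}, arXiv:2609.15908.

\bibitem[Ge]{Ge} C. G\'erard, \emph{The Mourre estimate for regular dispersive systems}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{54} (1991), 59--88.

\bibitem[GN]{GN} C. G\'erard and F. Nier, \emph{The Mourre theory for analytically fibered operators}, J. Funct. Anal. \textbf{152} (1998), 202--219.

\bibitem[GS]{GS} G. M. Graf and D. Schenker, \emph{2-magnon scattering in the Heisenberg model}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{67} (1997), 91--107.

\bibitem[HKZ]{HKZ} B. Huang, Y. Ke, H. Zhong, Y. S. Kivshar and C. Lee, \emph{Interaction-induced multiparticle bound states in the continuum}, arXiv:2312.15664.

\bibitem[IM]{IM} H. Isozaki and H. Morioka, \emph{A Rellich type theorem for discrete Schr\"odinger operators}, Inverse Probl. Imaging \textbf{8} (2014), 475--489.

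\bibitem[KV]{KV} P. Kuchment and B. Vainberg, \emph{On absence of embedded eigenvalues for Schr\"odinger operators with perturbed periodic potentials}, Comm. Partial Differential Equations \textbf{25} (2000), 1809--1826.

\bibitem[La]{La} S. N. Lakaev, \emph{Efimov effect in an internal spectral gap of a three-particle lattice Hamiltonian}, arXiv:2610.26284.

\bibitem[Li]{Li} W. Liu, \emph{Irreducibility of the Fermi variety for discrete periodic Schr\"odinger operators and embedded eigenvalues}, Geom. Funct. Anal. \textbf{32} (2022), 1--30.

\bibitem[LMT]{LMT} W. Liu, R. Matos and J. N. Treuer, \emph{Sharp decay rate for eigenfunctions of perturbed periodic Schr\"odinger operators}, arXiv:2409.10387.

\bibitem[Ma]{Ma} M.-A. Mandich, \emph{Sub-exponential decay of eigenfunctions for some discrete Schr\"odinger operators}, J. Spectr. Theory \textbf{9} (2019), 21--77.

\bibitem[Mat]{Mat} D. C. Mattis, \emph{The few-body problem on a lattice}, Rev. Mod. Phys. \textbf{58} (1986), 361--379.

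\bibitem[Mo]{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem[PP]{PP} J. V. Pereira and L. Pirio, \emph{An invitation to web geometry}, Springer, 2015.

\bibitem[PSS]{PSS} P. Perry, I. M. Sigal and B. Simon, \emph{Spectral analysis of $N$-body Schr\"odinger operators}, Ann. of Math. \textbf{114} (1981), 519--567.

\bibitem[Sp]{Sp} D. C. Spencer, \emph{Overdetermined systems of linear partial differential equations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 179--239.

\bibitem[Spo]{Spo} H. Spohn, \emph{Collisional invariants for the phonon Boltzmann equation}, J. Stat. Phys. \textbf{124} (2006), 1131--1135.

\bibitem[ZBK]{ZBK} J. M. Zhang, D. Braak and M. Kollar, \emph{Bound states in the continuum realized in the one-dimensional two-particle Hubbard model with an impurity}, Phys. Rev. Lett. \textbf{109} (2012), 116405.

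\end{thebibliography}

\end{document}
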